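# Hard Lefschetz and Hodge–Riemann relations for Hamiltonian manifolds of complexity at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact multiplicity free Hamiltonian manifolds need not be Kähler. We prove that they all satisfy the hard Lefschetz theorem and the Hodge–Riemann relations. The same holds for every Hamiltonian action of a compact connected Lie group which has complexity at most two and whose maximal torus has isolated fixed points. It also holds for every Hamiltonian circle action with isolated fixed points and an index-increasing moment map. In particular, Karshon's question on the hard Lefschetz property has a positive answer in dimension six.

## 1. Introduction

Let $K$ be a compact connected Lie group with maximal torus $T$. Let $(M,\omega,\mu)$ be a compact connected Hamiltonian $K$-manifold of dimension $2n$. Its *complexity* is half the largest dimension of a reduction $\mu^{-1}(Ka)/K$. Manifolds of complexity zero are called *multiplicity free*.

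Knop [Kn] classified multiplicity free manifolds by a polytope and a lattice, and Knop and Paulus [KP] made the classification explicit in rank one. These manifolds are locally modelled on spherical varieties, and a basic problem is how much algebraic geometry survives globally. An invariant Kähler structure need not exist [To, W2]. For some symplectic forms on Tolman's example there is no compatible Kähler structure at all [LP].

In the same spirit, Karshon asked whether a Hamiltonian circle action with isolated fixed points forces the hard Lefschetz property. Tolman asked whether it at least forces the even Betti numbers to be unimodal [BIRS, Problems 4.2 and 4.3].

All cohomology is real. We say that $M$ is **HR** if, for every $k\le n/2$, the form
$$Q_k(x,y)=(-1)^k\int_M x\,y\,\omega^{n-2k}$$
is positive definite on $\{x\in H^{2k}(M):\omega^{n-2k+1}x=0\}$. These are the Hodge–Riemann relations of a Kähler manifold whose even cohomology has type $(p,p)$. They imply that $\omega^{n-2k}:H^{2k}\to H^{2n-2k}$ is an isomorphism. Write $b^+$ for the positive index of the intersection form of a four-dimensional space.

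**Theorem A.** *Let $M$ be a compact connected Hamiltonian $K$-manifold, or orbifold, of complexity at most two. Assume that every four-dimensional component of $M^T$ has $b^+=1$. Then $M$ is HR.*

In complexity zero or one, $M^T$ has no four-dimensional component, so the theorem is unconditional.

**Theorem B.** *Let a circle act on a compact connected symplectic manifold $M$ with isolated fixed points and moment map $f$. Assume that $f$ is index-increasing, that is, $\operatorname{ind}p<\operatorname{ind}q$ implies $f(p)<f(q)$. Then $M$ is HR.*

**Corollary C.** *The hard Lefschetz theorem, the Hodge–Riemann relations and unimodality of the even Betti numbers hold for the following compact connected symplectic manifolds:*

1. *all multiplicity free Hamiltonian manifolds, for every group and every rank;*
2. *all $2n$-manifolds with an effective Hamiltonian action, with isolated fixed points, of a torus of dimension at least $n-2$;*
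3. *in particular, all six-manifolds with a Hamiltonian circle action with isolated fixed points;*
4. *the manifolds of Theorem B.*

In each case the torus has finitely many fixed points (for case 1, see §5), so the odd cohomology vanishes. The corollary therefore follows from the two theorems.

**Previous results.** Karshon's question was known to have a positive answer in three situations:

- semifree actions, as a consequence of [TW];
- self-indexing moment maps, where all fixed points of a given index lie on one level (Cho and Kim [CK2]);
- six-dimensional GKM $T^2$-manifolds with an index-increasing graph (Cho and Kim [CK1]).

For general index-increasing moment maps, Cho proved unimodality [C2]. Unimodality is also known in dimensions eight [CK3] and ten [C3]. The paper [C3] surveys the current state of the problem.

**Limits.** Neither hypothesis of Theorem A can simply be dropped. Cho [C1] constructed Hamiltonian circle six-manifolds for which $\omega:H^2\to H^4$ is not bijective. They have complexity two and violate the condition on $b^+$. For the trivial group they satisfy that condition vacuously and have complexity three. We do not settle Karshon's question for arbitrary circle actions in dimension eight or more.

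**Method.** We restate HR as an upper bound on the dimension of subspaces where $Q_k\le0$. Theorem B then follows from localization. The bound is also additive under symplectic sums, so HR can be checked after cutting $M$ into small pieces.

Signature counts of this kind go back to McMullen [Mc], and the gluing step is an elementary analogue of [GN]. The cutting procedure draws on Guillemin–Sternberg [GS], Kirwan [Ki2] and Meinrenken–Sjamaar [MS]. The use of polynomials in the moment map to control signs comes from [C2].

**Conventions.** Orbifolds need not be effective, and disconnected ones are treated componentwise. Circles are $\mathbb R/\mathbb Z$. We use the orbifold versions of symplectic cutting, equivariant normal forms, Morse theory of moment maps, and the convexity, connectedness and cross-section theorems [Le, LT, LMTW, MS]. A four-dimensional connected symplectic orbifold is HR exactly when $b^+=1$. Those of smaller dimension are always HR.

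## 2. A numerical form of the Hodge–Riemann relations

For a compact symplectic orbifold $X$ of dimension $2n$, put
$$A^k(X)=H^{2k}(X),\qquad a_k=\dim A^k,\qquad \nu_k=a_{k-1}-a_{k-2}+a_{k-3}-\cdots .$$
The definition of HR makes sense for any graded space $A=\bigoplus_{k=0}^nA^k$ with a perfect symmetric pairing $A^k\times A^{n-k}\to\mathbb R$ and a self-adjoint operator $\omega$ of degree one. We call such data a *module*.

**Lemma 2.1.** *The following are equivalent.*

(a) *$A$ is HR.*

(b) *For all $k\le n/2$, the form $Q_k$ is nondegenerate with negative index $\nu_k$.*

(c) *For all $k\le n/2$, every subspace of $A^k$ on which $Q_k\le0$ has dimension at most $\nu_k$.*

*Proof.* Use induction on $k$, and suppose (b) holds in degree $k-1$. We have $Q_k(\omega x,\omega y)=-Q_{k-1}(x,y)$. So $\omega A^{k-1}$ is nondegenerate, with negative index $a_{k-1}-\nu_{k-1}=\nu_k$. Its orthogonal complement in $A^k$ is $\ker\omega^{n-2k+1}$. In degree $k$, each of the three conditions now says that $Q_k$ is positive definite on this complement. ∎

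By (b), HR is an open condition. An HR module is an orthogonal sum of shifted copies of modules $A(\mathbb{CP}^j)$, where a shift by $k$ multiplies the pairing by $(-1)^k$. Since $\mathbb{CP}^i\times\mathbb{CP}^j$ is HR, tensor products of HR modules are HR. The invariants of a finite group of automorphisms of an HR module also form an HR module.

**Lemma 2.2.** *Let $V$ carry a nondegenerate symmetric form of negative index $\nu$. Let $I\subset F\subset V$ with $I\perp F$. Then every negative semidefinite subspace of $F/I$ has dimension at most $\nu-\dim I$.*

*Proof.* Its preimage in $F$ is negative semidefinite, so it meets a maximal positive definite subspace of $V$ only in zero. ∎

## 3. Proof of Theorem B

Let $V$ be the space of real functions on the fixed point set. Write $H^*_{S^1}(\mathrm{pt})=\mathbb R[u]$. Let $F_k\subset V$ be the image of $H^{2k}_{S^1}(M)$ under restriction to the fixed points followed by setting $u=1$. We use the following standard facts [Ki1, AB].

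- We have $F_{k-1}\subset F_k$, $F_kF_l\subset F_{k+l}$ and $F_k/F_{k-1}=A^k(M)$.
- There are exactly $a_j$ fixed points of index $2j$.
- For every constant $c$, the function $c-f$ lies in $F_1$ and represents $[\omega]$.
- Let $e_p$ be the product of the weights at $p$. Its sign is $(-1)^j$ if $p$ has index $2j$. For $x\in F_n$, the sum $\sum_p x(p)/e_p$ is the integral of the class of $x$ in $A^n(M)$. In particular, the sum vanishes on $F_{n-1}$.

Choose $c_1<\dots<c_n$ such that $c_j$ separates the values of $f$ at points of index less than $2j$ from those at points of index at least $2j$. Fix $k\le n/2$ and define
$$\langle x,y\rangle=\sum_p m_p\,x(p)y(p),\qquad m_p=\frac{(-1)^k}{e_p}\prod_{i=k+1}^{n-k}\bigl(c_i-f(p)\bigr).$$
Then $F_{k-1}\perp F_k$, and the induced form on $F_k/F_{k-1}$ is $Q_k$.

At a point of index $2j$, the sign of $m_p$ is
$$(-1)^{k-j}\ \ (j\le k),\qquad +1\ \ (k\le j\le n-k),\qquad (-1)^{j-(n-k)}\ \ (j\ge n-k).$$
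So the form on $V$ is nondegenerate. By Poincaré duality, its negative index is $2(a_{k-1}+a_{k-3}+\cdots)$. Subtracting $\dim F_{k-1}=a_{k-1}+a_{k-2}+\cdots$ leaves exactly $\nu_k$. Lemmas 2.2 and 2.1 show that $M$ is HR. ∎

## 4. Operations that preserve HR

### Symplectic sums

Let $X=X_-\cup_YX_+$, where $Y$ is a closed hypersurface. Suppose that $Y$ is the regular zero level of a function $f$ which generates a circle action near $Y$, with $\pm f\ge0$ on $X_\pm$. Collapsing the orbits in $Y$ gives the symplectic cuts $\overline X_\pm$. Both contain $D=Y/S^1$.

**Proposition 4.1.** *Suppose that the restriction map*
$$\rho:H^*(\overline X_+)\oplus H^*(\overline X_-)\to H^*(D),\qquad (x_+,x_-)\mapsto x_+|_D-x_-|_D,$$
*is surjective. If $\overline X_+$ and $\overline X_-$ are HR, then so is $X$.*

*The map $\rho$ is surjective whenever $X$ has a Hamiltonian torus action which preserves the cutting data and has no fixed point on $Y$.*

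*Proof.* Let $c:X\to X_0=\overline X_+\cup_D\overline X_-$ be the collapsing map. Its Leray sequence is
$$\cdots\to H^{j-2}(D)\to H^j(X_0)\xrightarrow{c^*}H^j(X)\to H^{j-1}(D)\to\cdots. \tag{1}$$
The last map is restriction to $Y$ followed by integration along $p:Y\to D$.

This last map vanishes. Indeed, by surjectivity of $\rho$, for each $z\in H^*(D)$ the class $p^*z$ is a sum of two classes, one extending over $X_+$ and one over $X_-$. Stokes' theorem gives $\int_Yx\cdot p^*z=0$ for all $x\in H^*(X)$. Now use Poincaré duality on $D$.

Put $V=A^k(\overline X_+)\oplus A^k(\overline X_-)$, with the sum of the two forms $Q_k$. By Mayer–Vietoris, $F=H^{2k}(X_0)$ is the kernel of $\rho$ on $V$. By (1), $A^k(X)=F/I$, where $I=\ker c^*$ has dimension $a_{k-1}(D)$. Thus
$$a_k(X)=a_k(\overline X_+)+a_k(\overline X_-)-a_k(D)-a_{k-1}(D)$$
for all $k$. Taking alternating sums gives
$$\nu_k(X)=\nu_k(\overline X_+)+\nu_k(\overline X_-)-a_{k-1}(D). \tag{2}$$

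Near $Y$ we can write $\omega=p^*\omega_D+d(f\theta)$ for a connection form $\theta$. Subtract $d(\chi(f)f\theta)$, where $\chi$ is a cutoff function equal to $1$ near $0$. The result defines a class on $X_0$ which induces the symplectic classes of $X$ and of both cuts.

Integrals over $X$ of classes from $X_0$ are the sums of their integrals over the two cuts. Hence $I\perp F$, and the induced form on $F/I$ is $Q_k$. Lemma 2.2, equation (2) and Lemma 2.1 prove the first assertion.

For the second assertion, let $b$ denote the total Betti number. Mayer–Vietoris and (1) give, without any assumption on $\rho$,
$$b(X)\ge b(X_0)-b(D)=b(\overline X_+)+b(\overline X_-)-2b(D)+2\dim\operatorname{coker}\rho .$$
A compact Hamiltonian torus orbifold has the same total Betti number as its fixed set. Together, the fixed sets of the two cuts consist of that of $X$ and two copies of that of $D$. So $b(\overline X_+)+b(\overline X_-)=b(X)+2b(D)$, and $\operatorname{coker}\rho=0$. ∎

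### Small fibres

**Lemma 4.2.** *Let $p:E\to B$ be an orbibundle of compact oriented orbifolds. Suppose that its generic fibre $\Phi$ is connected and has no odd cohomology, and that $H^*(E)\to H^*(\Phi)$ is onto. Let $\lambda\in A^1(B)$ and $\eta\in A^1(E)$. Let a finite group $\Gamma$, possibly trivial, act compatibly on these data.*

*If $(A(B)\otimes A(\Phi))^\Gamma$ is HR for $\lambda+\eta|_\Phi$, then $A(E)^\Gamma$ is HR for $p^*\lambda+\varepsilon\eta$ for all small $\varepsilon>0$. The bound on $\varepsilon$ is locally uniform in $\lambda$.*

*Proof.* Let $\dim\Phi=2r$. Choose a graded $\Gamma$-equivariant linear section $y\mapsto\tilde y$ of the restriction map. By Leray–Hirsch,
$$x\otimes y\longmapsto\varepsilon^{\,i-r/2}\,p^*x\cdot\tilde y\qquad(y\in A^i(\Phi))$$
is an equivariant isomorphism $A(B)\otimes A(\Phi)\to A(E)$.

Pull back $Q_k$ and expand in powers of $\eta$. For fibre classes $y,y'$ of degrees $i,i'$, the term containing $\eta^j$ has the factor
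$$\varepsilon^{\,i+i'+j-r}\,p_*(\tilde y\tilde y'\eta^j).$$
This vanishes if $i+i'+j<r$. It equals $\int_\Phi yy'\eta^j$ if $i+i'+j=r$. Otherwise it tends to zero with $\varepsilon$. So the forms $Q_k$ converge to those of the tensor product, and Lemma 2.1(b) applies. ∎

### Weighted blow-ups

Let $g\ge0$ generate a circle action near its zero set $S$, a compact connected symplectic suborbifold of $X$ of codimension $2r>0$. Suppose that $\{g\le\varepsilon\}$ is compact and contains no critical point outside $S$. Cutting at $g=\varepsilon$ gives two pieces.

The inner piece is a weighted projective bundle over $S$, with symplectic class of the form $p^*[\omega_S]+\varepsilon\eta$.

The outer piece $X_\varepsilon$ is the *blow-up of size $\varepsilon$*. Its exceptional divisor $\iota:E\hookrightarrow X_\varepsilon$ is a weighted projective bundle over $S$. Its symplectic class is $\pi^*[\omega]-\varepsilon e$, where $\pi$ is the blow-down map and $e$ is a fixed positive multiple of the class dual to $E$.

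**Lemma 4.3.**

(a) *Suppose $S$ is HR and $\varepsilon$ is small. If $X_\varepsilon$ is HR, then $X$ is HR.*

(b) *Suppose $X$ and $S$ are HR. Then $\pi^*\lambda-\varepsilon e$ is an HR class for all $\lambda$ near $[\omega]$ and all small $\varepsilon>0$.*

(c) *If $\dim X=4$, then $b^+(X_\varepsilon)=b^+(X)$.*

*Proof.* (a) The inner piece is HR by Lemma 4.2. Its cohomology surjects onto that of $E$ by Leray–Hirsch. Apply Proposition 4.1.

(b) The class $h=-e|_E$ is positive on the fibres of $E\to S$. The blow-up formula reads
$$A(X_\varepsilon)=\pi^*A(X)\oplus\bigoplus_{i=0}^{r-2}\iota_*\bigl(A(S)h^i\bigr).$$
Rescale the $i$-th exceptional summand by $\varepsilon^{\,i-(r-2)/2}$. Before rescaling, its $Q_k$-pairing with $\pi^*A(X)$ is $O(\varepsilon^{r-1-i})$. After rescaling it is $O(\varepsilon^{r/2})$. On the exceptional summands,
$$Q_k\bigl(\iota_*(xh^i),\iota_*(x'h^{i'})\bigr)=(-1)^{k-1}\int_Exx'h^{i+i'+1}(\lambda+\varepsilon h)^{n-2k}.$$
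As in Lemma 4.2, the rescaled form converges to a positive multiple of the form $Q_{k-1}$ of $S\times\mathbb{CP}^{r-2}$.

So, as $(\lambda,\varepsilon)\to([\omega],0)$, the full form converges to a nondegenerate one with negative index
$$\nu_k(X)+\nu_{k-1}(S\times\mathbb{CP}^{r-2})=\nu_k(X_\varepsilon).$$
For $r=1$ the exceptional summands are absent. Apply Lemma 2.1(b).

(c) The blow-up formula adds at most one class to $H^2$, and that class has negative square. ∎

The same proofs apply to several disjoint centres.

## 5. Circle actions

Call a compact connected Hamiltonian $K$-orbifold $X$ **admissible** if it satisfies the hypotheses of Theorem A:

- **(A1)** all reductions have dimension at most four;
- **(A2)** every four-dimensional component of $X^T$ has $b^+=1$.

The moment map is constant on each component of $X^T$, and each $K$-orbit contains only finitely many $T$-fixed points. So each component of $X^T$ maps with finite fibres to a reduction, and its dimension is at most twice the complexity.

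It follows that invariant symplectic suborbifolds of an admissible orbifold are admissible. Moreover, passing to closed subsets or to quotients by compact Lie groups does not increase dimension [Pa]. So (A1) is preserved by every $K$-invariant cut. Admissibility is also preserved when $K$ is enlarged to $K\times S^1$ by a commuting Hamiltonian circle action.

### Simplifying the critical levels

Let $f$ generate a nontrivial circle action on a compact connected symplectic orbifold $X$. For regular values $s<t$, write $X(t)$ for the reduced space. Write $X[s,t]$ for the *slab* obtained by cutting $f^{-1}[s,t]$ at both ends.

Near a fixed component at level $c$, the normal bundle splits as $N^+\oplus N^-$ according to the signs of the weights. In the normal form,
$$f=c+q_+-q_-,$$
where $q_\pm$ is a positive definite quadratic function on $N^\pm$. The function $g=q_++q_-$ also generates a periodic flow. Let $X'$ be obtained by cutting out the sets $\{g<\delta\}$ around all fixed components, for one small $\delta>0$. This is a blow-up, and it can be made equivariant for any commuting compact group.

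On $\{g=\delta\}$, the vector fields of $f$ and $g$ are proportional only along $N^+$ and $N^-$. Hence $f(X')=[\min f+\delta,\max f-\delta]$. Its interior critical values are the numbers $c\pm\delta$, where $c$ runs through the interior critical values of $f$ on $X$.

Fix such a $c$ and put $t=c-\delta$. Take $\varepsilon>0$ small and $0<\varepsilon'<\delta$. On $X[t-\varepsilon,t+\varepsilon']$ we have
$$g-(\delta-\varepsilon')=2q_++(t+\varepsilon'-f).$$
This function is nonnegative. It vanishes exactly on the weighted projective bundle $\mathbb P(N^-)\subset X(t+\varepsilon')$, and it has no other critical point in $\{g\le\delta\}$. Therefore:

> **(∗)** The slab $X'[t-\varepsilon,t+\varepsilon']$ is the blow-up of size $\varepsilon'$ of the slab $X[t-\varepsilon,t+\varepsilon']$ along the suborbifolds $\mathbb P(N^-)$. Likewise, $X'(t+\varepsilon')$ is a blow-up of $X(t+\varepsilon')$.

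The symmetric statement holds at $c+\delta$.

**Lemma 5.1.** *Let $\dim X=6$. If the minimum of $f$ is four-dimensional with $b^+>1$, then so is the maximum.*

*Proof.* By (∗) and Lemma 4.3(c), all regular reduced spaces of $X'$ have the same $b^+$. The first and the last are weighted projective bundles over the extrema of $f$ on $X$. A four-dimensional weighted projective bundle over a four-dimensional base has the $b^+$ of that base. Over a surface or a point it has $b^+=1$. ∎

**Lemma 5.2.** *Let $X$ be admissible.*

(a) *Small $K$-invariant blow-ups of $X$ are admissible.*

(b) *Consider a $K$-invariant cut along $Y$, with $Y\cap X^T=\emptyset$. Suppose that $f$ extends to all of $X_+$ as a $K$-invariant function which generates a circle action and is positive off $Y$. Then $\overline X_\pm$ and $D$ are admissible.*

*Proof.* Only (A2) needs checking.

(a) A $T$-fixed component of the blow-up is either a possibly trivial blow-up of a component of $X^T$, or a weighted projective bundle over a component of $S^T$. In dimension four, both kinds have $b^+=1$.

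(b) The only new $T$-fixed components lie in $D$. Let $F$ be a four-dimensional one. The torus $T\times S^1$ acts on $\overline X_+$ and fixes $F$. Let $T'$ be the identity component of the kernel of its weight on the normal line to $D$ along $F$.

This weight is nontrivial on $S^1$, and all other weights along $F$ are trivial on $S^1$. So the component $N$ of $(\overline X_+)^{T'}$ containing $F$ has dimension six. The minimum of $f|_N$ is $F$. The maximum is disjoint from $D$ and is fixed by $T'$ and $S^1$, so it lies in $X^T$. Lemma 5.1 and (A2) give $b^+(F)=1$. ∎

**Proposition 5.3.** *Assume that all admissible orbifolds of dimension less than $2n$, for all groups, are HR. Let $X$ be admissible of dimension $2n$, with a nontrivial Hamiltonian circle action commuting with $K$. Then $X$ is HR.*

*Proof.* Replace $K$ by $K\times S^1$. The fixed components of the circle are admissible of smaller dimension, hence HR. By Lemma 4.3(a), it suffices to prove that $X'$ is HR.

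By Lemma 5.2, $X'$ is admissible, and so are the regular reduced spaces of $X$ and $X'$. These reduced spaces and their suborbifolds $\mathbb P(N^\pm)$ are therefore HR.

Over an interval of regular values, a slab $X[s,s+\varepsilon]$ is a sphere orbibundle over $X(s)$. Its class is $p^*[\omega_s]+\varepsilon\eta$, with $\eta$ independent of $s$ and $\varepsilon$. By Lemma 4.2 it is HR for small $\varepsilon$, uniformly over compact intervals of regular values. The same holds for $X'$. The two end slabs of $X'$ are regular slabs of $X$, so they are covered too.

Now consider a critical value $t=c-\delta$ of $X'$. Fix $\varepsilon$ so small that $X[t-\varepsilon,t]$ is HR. As $\varepsilon'\to0$, the class of $X[t-\varepsilon,t+\varepsilon']$ converges to the class of that slab. Its restriction to each $\mathbb P(N^-)$ converges to the HR class of $\mathbb P(N^-)\subset X(t)$. By (∗) and Lemma 4.3(b), $X'[t-\varepsilon,t+\varepsilon']$ is HR for small $\varepsilon'$. The values $c+\delta$ are treated symmetrically.

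Thus finitely many regular levels cut $X'$ into HR slabs. The circle has no fixed point on these levels. Repeated use of Proposition 4.1 shows that $X'$ is HR. ∎

This already proves Theorem A for tori, by induction on dimension. If the torus acts trivially, the conclusion follows directly from (A1) and (A2).

## 6. Nonabelian groups

Let $\alpha_i$ be the simple roots of $K$, and let $\varpi_i\in\mathfrak t\cap[\mathfrak k,\mathfrak k]$ be the fundamental coweights. Let $\mu_+:X\to\mathfrak t_+^*$ be the invariant moment map, with image the polytope $\mathcal P$.

On the set where $\langle\mu_+,\alpha_i^\vee\rangle>0$, the function $\langle\mu_+,\varpi_i\rangle$ is smooth. It generates a periodic flow commuting with $K$, which on $\mu^{-1}(\mathfrak t^*_+)$ is the action of $\exp(t\varpi_i)$ [W1, LMTW]. We call it the $i$-th *Thimm circle*. It fixes every $T$-fixed point at which it is defined.

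Put
$$J(X)=\{j:\mathcal P\text{ meets the wall }\alpha_j^\vee=0\}.$$
Suppose that Theorem A is false. Take an admissible counterexample $X$ of least dimension. Among counterexamples of this dimension for the same group, choose one with $J=J(X)$ of least cardinality.

### Step 1. Reduction to a Levi subgroup

By Proposition 5.3, the connected centre of $K$ acts trivially, and so do the Thimm circles with $i\notin J$. Hence every point of $\mathcal P$ has the form
$$x=a+\sum_{j\in J}x_j\alpha_j,$$
for one fixed $a$ satisfying $\langle a,\alpha_j^\vee\rangle=0$ for $j\in J$.

Dominance of $x$ gives $x_j\ge0$. For $i\notin J$ we then have $\langle a,\alpha_i^\vee\rangle\ge\langle x,\alpha_i^\vee\rangle>0$. So the stabilizer $L$ of $a$ has the simple roots indexed by $J$.

The cross-section theorem gives $X=K\times_LX^\flat$. Here $X^\flat$ is a compact connected Hamiltonian $L$-orbifold with moment map $\mu-a$, on which the connected centre of $L$ acts trivially. If $J$ were empty, $X$ would be the product of a coadjoint orbit and a component of $X^T$, hence HR. So $J\ne\emptyset$.

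### Step 2. Every neighbourhood of $a$ contains a counterexample

Let $\mathcal C\subset\mathbb R_{>0}^J$ be the open cone of those $r$ for which $\sum r_j\alpha_j$ is strictly dominant for $L$. For $r\in\mathcal C$, consider the region where $x_j\le r_j$ for all $j\in J$. At a point of this region with $x_j=r_j$,
$$\langle x,\alpha_j^\vee\rangle\ge\Bigl\langle\sum_l r_l\alpha_l,\alpha_j^\vee\Bigr\rangle>0, \tag{3}$$
because off-diagonal Cartan integers are nonpositive. So the $j$-th Thimm circle is defined there.

Call $r$ *regular* if, at every point of $X$ over the region, the Thimm vector fields with $x_j=r_j$ are linearly independent. By compactness and Sard's theorem, the regular $r$ form an open set of full measure in $\mathcal C$. For regular $r$, let $X_r$ be the multiple cut of $X$ to this region. It is connected if it is nonempty.

**Claim.** *For every regular $r$, the orbifold $X_r$ is an admissible counterexample.*

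Far out on the ray through $r$, the cut is $X$ itself. We can descend from there to $r$ through finitely many regular points of $\mathcal C$, decreasing one coordinate at a time. To do so, take a fine generic staircase along the ray, and take its last steps inside a regular neighbourhood of $r$.

Consider one step, from $s$ to $s'$, which decreases the $j$-th coordinate. Assume that $X_s$ is an admissible counterexample. The step cuts $X_s$ at the regular level $x_j=s_j'$. By the estimate (3) for $s'$, the part with $x_j\ge s'_j$ misses the $j$-th wall. So the $j$-th Thimm circle acts on all of this part. By minimality of $J$, this part is not all of $X_s$.

The cutting level contains no $T$-fixed point, since the Thimm circle would fix such a point. By Lemma 5.2(b), both cuts are admissible. The removed one has smaller $J$, so it is HR. By Proposition 4.1, $X_{s'}$ is not HR. This proves the claim.

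Taking $r$ arbitrarily small shows that $a\in\mathcal P$. Thus $Z=\mu^{-1}(a)$ is nonempty, and it is connected.

### Step 3. Desingularization

Let $d$ be the largest dimension of an $L$-stabilizer on $Z$. Let $Z'$ be a connected component of the locus where it is attained. We use the normal form of Meinrenken and Sjamaar [MS, §3].

> The set $Z'$ is a compact suborbifold, and $B=Z'/L$ is a symplectic orbifold. A neighbourhood of $Z'$ in $X^\flat$ is isomorphic to a neighbourhood of the zero section in
> $$\mathcal E\times_R\bigl(L\times_H(\mathfrak h^\perp\times W)\bigr),$$
> equipped with the minimal coupling form. Here $H$ is the identity component of a stabilizer. The space $W$ is a unitary representation of $H$, possibly divided by a finite group, with $W^H=0$. The map $\mathcal E\to B$ is a principal orbibundle for a compact group $R$, whose action on the fibre commutes with $L$ and is induced from $L\times U(W)$. The moment map on the fibre is $[l,\xi,w]\mapsto l(\xi+\mu_W(w))$.

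Suppose $W\ne0$. On $\{w=0\}$, the norm of the moment map is $|\xi|$. So for small regular $r$, the set $\{w=0\}$ defines a compact $K$-invariant symplectic suborbifold of $X_r$ of positive codimension. It is HR by minimality of the dimension. Blow it up by a small cut of the function $|w|^2$. By Step 2 and Lemmas 4.3(a) and 5.2(a), the result is again an admissible counterexample.

The blow-up removes $Z'$. The new points over $a$ are represented by $[l,0,w]$ with $w\ne0$ and $\mu_W(w)=0$. Their isotropy algebras are conjugate to
$$\{A\in\mathfrak h:Aw\in\mathbb R\,iw\}.$$
The equation $\mu_W(w)=0$ says that $Aw\perp iw$ for all $A\in\mathfrak h$. So this algebra is $\mathfrak h_w$, which is a proper subalgebra of $\mathfrak h$ because $W^H=0$.

Hence either $d$ decreases, or the number of components of the locus attaining $d$ decreases. The new polytope is contained in the old one. By minimality, $J$ is unchanged, and Steps 1 and 2 apply again with the same $a$.

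After finitely many repetitions we reach a counterexample with $W=0$. Then $Z'$ is open and closed in $Z$, so $Z'=Z$. The fibre in the normal form is now $T^*(L/H)$.

### Step 4. The fibre is HR

Choose a rational $r\in\mathcal C$ which is regular for $T^*(L/H)$, and let $\Phi=(T^*(L/H))_r$ be the corresponding cut. We show that $\Phi$ is HR and has no odd cohomology.

The centre of $L$ acts on $\Phi$ through a finite group. It acts trivially on cohomology, because $L$ is connected. So for this step we may divide by the centre and assume that $L$ is adjoint.

Cutting commutes with reduction, so $\Phi$ is the reduction of $(T^*L)_r$ by $H$ at the regular value zero. The fundamental coweights form a basis of the integral lattice, so $(T^*L)_r$ is a smooth manifold. It is a compact connected multiplicity free $L\times L$-manifold.

Put $\lambda=\sum r_j\alpha_j$, and write $x^*=-w_0x$, where $w_0$ is the longest element of the Weyl group of $L$. The polytope of $(T^*L)_r$ consists of the pairs $(x,x^*)$ with $x$ dominant and $\lambda-x\in\sum\mathbb R_{\ge0}\alpha_j$. Its lattice consists of the pairs $(\chi,\chi^*)$ with $\chi$ in the root lattice.

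The wonderful compactification of $L_{\mathbb C}$, with the ample rational class given by $\lambda$, has the same polytope and lattice [DP]. By Knop's theorem [Kn], these two invariants determine a compact connected multiplicity free manifold. So the two manifolds are isomorphic. (For a direct description of this cut, see [MT].)

Thus $\Phi$ is a projective GIT quotient of the wonderful compactification, with finite quotient singularities. The wonderful compactification has only cohomology of type $(p,p)$, and so does this quotient [Ki1, §14]. Hodge theory for projective orbifolds [Ba] now shows that $\Phi$ is HR.

### Step 5. The contradiction

For small $\varepsilon>0$, the region defining $X_{\varepsilon r}$ lies inside the normal form neighbourhood. Scaling the cotangent fibres shows that $\varepsilon r$ is regular, and it identifies
$$X_{\varepsilon r}=K\times_L(\mathcal E\times_R\Phi).$$
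The symplectic class is $p^*([\omega_{Ka}]+[\omega_B])+\varepsilon\eta$, where $p$ is the projection to $K/L\times B$ and $\eta|_\Phi=[\omega_\Phi]$.

The group $R$ may be disconnected. Put $\Gamma=R/R^0$ and $\widetilde B=\mathcal E/R^0$. Then $X_{\varepsilon r}$ is the quotient by $\Gamma$ of a $\Phi$-orbibundle over $K/L\times\widetilde B$ with connected structure group $L\times R^0$. Since $\Phi$ has no odd cohomology, all its classes extend equivariantly, and hence extend over this bundle.

By Lemma 4.2, $X_{\varepsilon r}$ is HR for small $\varepsilon$ as soon as the module
$$A(K/L)\otimes\bigl(A(\widetilde B)\otimes A(\Phi)\bigr)^\Gamma \tag{4}$$
is HR. The coadjoint orbit $K/L$ is HR, and so is $\Phi$. By (A1), $\dim B\le4$. If $\dim B\le2$, then $\widetilde B$ is HR, and hence so is (4).

Suppose $\dim B=4$. Choose a $\Gamma$-invariant maximal positive definite subspace $\Pi$ of the primitive part of $H^2(\widetilde B)$, for the intersection form. Then $A(\widetilde B)=\Pi\oplus\Pi^\perp$ as modules, and $\Pi^\perp$ is HR. It therefore suffices to prove
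$$(\Pi\otimes A(\Phi))^\Gamma=0. \tag{5}$$

The set $\mathcal E\times_R\Phi^T$ is a union of components of $(X_{\varepsilon r})^T$. These have dimension at most four, so $\Phi^T$ is finite. Hence this set equals $(\widetilde B\times\Phi^T)/\Gamma$.

By (A2), each of its components has $b^+=1$. So the intersection form is negative definite on the degree two classes annihilated by $\omega_B$. These classes contain the positive definite subspace $(\Pi\otimes\mathbb R^{\Phi^T})^\Gamma$, which must therefore be zero.

Finally, a generic component of the $T$-moment map on $\Phi$ is an $R$-invariant perfect Morse function. The group $R$ preserves the complex orientations of its negative spaces. So the Morse filtration gives $A(\Phi)\cong\mathbb R^{\Phi^T}$ as representations of $\Gamma$. This proves (5).

Thus $X_{\varepsilon r}$ is HR for small $\varepsilon$, contradicting Step 2. Theorem A is proved. ∎
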